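\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\rem}[1]{\medskip\noindent\textbf{Remark#1.}\ }

\begin{document}

\title[Permutations avoiding a pattern under Mallows distributions]
{Permutations avoiding an arbitrary pattern under Mallows distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every pattern $\tau$ and every fixed $q\neq1$, we determine the asymptotic behavior as $n\to\infty$ of the probability that a permutation in $S_n$ avoids $\tau$ under the Mallows distribution with parameter $q$. By duality one may take $q\in(0,1)$. If $\tau$ is not increasing, the probability is asymptotic to $Cn^{m-1}\lambda^n$, where $\lambda$ is the largest of the exponential rates of the sum-indecomposable blocks of $\tau$, and $m$ is the number of blocks with that rate. If $\tau$ is increasing, we give an explicit formula involving a theta series. All constants are identified for the six patterns of length three, including the pattern 321, which was left open by Pinsky. We also study $\lambda$ as a function of $q$, and we treat sets of patterns.
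\end{abstract}
\maketitle

\section{Introduction and Statement of Results}\label{intro}
Let $S_n$ be the set of permutations $\sigma=\sigma_1\cdots\sigma_n$ of $[n]=\{1,\dots,n\}$. A permutation $\sigma$ \emph{contains} the pattern $\tau\in S_k$ if some $k$ of its entries appear in the same relative order as the entries of $\tau$; otherwise it \emph{avoids} $\tau$. We write $S_n(\tau)$ for the set of permutations in $S_n$ that avoid $\tau$, and $S_n(T)$ for the set of those that avoid every member of a set $T$ of patterns. The \emph{Stanley--Wilf limit}
$$
\SW(\tau)=\lim_{n\to\infty}|S_n(\tau)|^{\frac1n}
$$
exists \cite{A} and is finite \cite{MT}. Its value is unknown already for $\tau=1324$.

The Mallows distribution with parameter $q>0$ gives to $\sigma\in S_n$ a probability $P_n^q(\sigma)$ proportional to $q^{\inv(\sigma)}$, where $\inv$ counts inversions. Reversing a permutation exchanges inversions and non-inversions, so
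\begin{equation}\label{dual}
P_n^q(S_n(\tau))=P_n^{1/q}(S_n(\tau^{\mathrm{rev}})).
\end{equation}
We therefore assume throughout that $q\in(0,1)$. With
$$
w_n=\prod_{l=1}^n(1-q^l),\qquad w=w(q)=\prod_{l=1}^\infty(1-q^l),
$$
one has $P_n^q(\sigma)=(1-q)^nq^{\inv(\sigma)}/w_n$.

Pinsky \cite{P} studied $P_n^q(S_n(\tau))$ for $\tau\in S_3$. He proved that its $n$th root converges, that the limit is $1-q$ for 132 and 213, and that $P_n^q(S_n(123))=q^{n^2/4+o(n^2)}$. For 312 and 231 he derived a functional equation, and from it upper and lower bounds on the limit. The pattern 321 was left open. To our knowledge these have remained the best results for fixed $q$. Budzinski, Dubach, F\'eray, Kammoun and Ma\"ida \cite{BDFKM} recently found the exponential order for patterns of length three in the different regime $q=e^{\beta/n}$. See \cite{CD} for Poisson approximation of pattern counts, and \cite{CDE} for consecutive patterns.

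In this paper we obtain asymptotic formulas, with exponentially small relative error, for patterns of every length. The letter $\theta$ will denote a number in $(0,1)$ that may change from one formula to the next. Both $\theta$ and the implied constants may depend on $q$ and on the patterns.

The \emph{direct sum} $\alpha\oplus\beta$ of $\alpha\in S_j$ and $\beta\in S_k$ is the permutation $\alpha_1\cdots\alpha_j(\beta_1+j)\cdots(\beta_k+j)$. A nonempty permutation is \emph{indecomposable} if it is not the direct sum of two nonempty ones. Every permutation is in a unique way a direct sum of indecomposable permutations, its \emph{blocks}. For example, $1324=1\oplus21\oplus1$. We start with an elementary estimate.

\begin{proposition}\label{apriori}
For every set $T$ of patterns, the limit
$$
\lambda(T)=\lambda_q(T)=\lim_{n\to\infty}\big(P_n^q(S_n(T))\big)^{\frac1n}
$$
exists, and $P_n^q(S_n(T))\ge\lambda(T)^n$ for all $n\ge1$. If all the patterns in $T$ are indecomposable, then
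\begin{equation}\label{sandwich}
\lambda(T)^n\le P_n^q(S_n(T))\le\frac{\lambda(T)^n}{w_n},\quad n\ge1.
\end{equation}
\end{proposition}

The first assertion is the argument of \cite[Proposition 3]{P}. The upper bound uses Arratia's supermultiplicativity \cite{A}. Note that $\lambda(1)=0$ and $\lambda(21)=1-q$. Here is our main result.

\begin{theorem}\label{main}
Let $\tau$ be a pattern that is not increasing, and let $\tau=\tau^1\oplus\cdots\oplus\tau^r$ be its decomposition into blocks. Then
$$
\lambda(\tau)=\max_{1\le i\le r}\lambda(\tau^i)\in[1-q,1).
$$
Let $m$ be the number of indices $i$ at which the maximum is attained. There is a polynomial $p$ of degree $m-1$, with positive leading coefficient, such that
\begin{equation}\label{mainasymp}
P_n^q(S_n(\tau))=\big(p(n)+O(\theta^n)\big)\lambda(\tau)^n.
\end{equation}
\end{theorem}

\rem{ 1} We do not have a closed form for the rate of a general block. However, \eqref{sandwich} determines it to any prescribed accuracy by a finite computation.

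\rem{ 2} An indecomposable pattern of length at least three has rate larger than $1-q$, as one sees by taking $n=2$ in \eqref{sandwich}. Hence $\lambda(\tau)=1-q$ if and only if every block of $\tau$ is 1 or 21, and in that case $m=\inv(\tau)$. For these same patterns, Claesson, Jel\'inek and Steingr\'imsson \cite[Section 4]{CJS} showed that the number of avoiders with a \emph{fixed} number $k\ge\inv(\tau)$ of inversions is eventually a polynomial in $n$ of degree $\inv(\tau)-1$.
\medskip

It remains to consider the increasing patterns. For $k\ge1$ define
$$
\Theta_k(n)=\sum_{\substack{m_1,\dots,m_k\in\mathbb Z\\ m_1+\cdots+m_k=n}}q^{\frac12\sum_{i=1}^k(m_i-\frac nk)^2}.
$$
This positive number depends on $n$ only through its residue modulo $k$.

\begin{theorem}\label{incr}
For every $k\ge1$,
$$
P_n^q\big(S_n(12\cdots(k+1))\big)=\frac{\Theta_k(n)}{w^{2k-1}}\,(1-q)^n\,q^{\frac{n(n-k)}{2k}}\big(1+O(\theta^n)\big).
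$$
\end{theorem}

\rem{} By \eqref{dual}, Theorems \ref{main} and \ref{incr} together cover every pattern and every $q\neq1$. Related counts, for permutations of a given Robinson--Schensted shape with nearly the minimal number of inversions, appear in \cite{AB}.
\medskip

For patterns of length three everything can be made explicit. Define the entire functions
$$
E(t)=\sum_{k=0}^\infty\frac{q^{k(k-1)}}{w_k}(-t)^k,\qquad
F(t)=\sum_{j,k=0}^\infty\frac{q^{\binom{j+k}2+k}}{w_jw_k}(-t)^{j+k}.
$$

\begin{theorem}\label{three}
The functions $E$ and $F$ have smallest positive zeros $\rho_E$ and $\rho_F$, and these zeros are simple. Up to a factor $1+O(\theta^n)$, the probability $P_n^q(S_n(\tau))$ equals
$$
\begin{aligned}
&\frac{(1-q)^n\,q^{n(n-2)/4}}{w^3}\sum_{j\in\mathbb Z}q^{(j-\frac n2)^2},&&\text{for }\tau=123;\\
&\frac{(1-q)^n}{w^2},&&\text{for }\tau=132,\ 213;\\
&\frac{E(q\rho_E)}{w\,\rho_E\,|E'(\rho_E)|}\Big(\frac{1-q}{\rho_E}\Big)^n,&&\text{for }\tau=231,\ 312;\\
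&\frac{F(q\rho_F)}{w\,|F'(\rho_F)|}\Big(\frac{1-q}{\rho_F}\Big)^n,&&\text{for }\tau=321.
\end{aligned}
$$
\end{theorem}

\rem{} The generating functions behind the last two lines are known. The first is the Rogers--Ramanujan continued fraction; for the second see \cite{BDPP,CEKS}. Theorem \ref{main} locates their dominant singularities. Conversely, Theorem \ref{three} gives $\lambda$ and $m$ for every non-increasing pattern whose blocks have length at most three. This includes all the decomposable patterns of length four other than 1234. For instance, we will see that
\begin{equation}\label{1324}
P_n^q(S_n(1324))=w^{-3}(1-q)^n\big(1+O(\theta^n)\big).
\end{equation}

Pinsky suggested that the patterns of length three are ordered by their numbers of inversions for every $n\ge3$, and he proved the part of this which involves 132, 213, 231 and 312 \cite[Proposition 2]{P}. The other two inequalities follow from the Simion--Schmidt correspondence \cite{SS}.

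\begin{proposition}\label{order}
For all $n\ge3$,
$$
P_n^q(S_n(123))<P_n^q(S_n(132))\quad\text{and}\quad P_n^q(S_n(312))<P_n^q(S_n(321)).
$$
\end{proposition}

We next let $q$ vary.

\begin{theorem}\label{inq}
Let $\tau=\tau^1\oplus\cdots\oplus\tau^r$ be as in Theorem \ref{main}.

\noindent i. If $r=1$, then $q\mapsto\lambda_q(\tau)$ is real analytic on $(0,1)$.

\noindent ii. As $q\to0$, one has $\lambda_q(\tau)=1-q^d+O(q^{d+1})$, where $d=\max_i\inv(\tau^i)$.

\noindent iii. The function $\lambda_q(\tau)/(1-q)$ is nondecreasing in $q$, and
$$
\lim_{q\to1}\frac{\lambda_q(\tau)}{1-q}=\max_{1\le i\le r}\SW(\tau^i).
$$
iv. Let $\{q_n\}$ be any sequence in $(0,1)$. Then
$$
\lim_{n\to\infty}\frac{\big(P_n^{q_n}(S_n(\tau))\big)^{\frac1n}}{\lambda_{q_n}(\tau)}=1
\quad\text{if and only if}\quad\lim_{n\to\infty}n(1-q_n)=\infty.
$$
\end{theorem}

\rem{ 1} Part (iii) shows that Panzo's bound $\lambda_q(312)\le4(1-q)$, recorded in \cite{P}, is asymptotically sharp. Part (iv) shows that $\lambda_q$ governs the exponential order right up to the window $n(1-q)=O(1)$ studied in \cite{BDFKM}; we do not treat that window. The number $d$ in part (ii) also determines the threshold at which $\tau$ appears in a random permutation with a given number of inversions \cite{BT}.

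\rem{ 2} For longer patterns the ordering by inversions fails, and $m$ can depend on $q$. The indecomposable patterns 2341 and 2431 have three and four inversions, while their Stanley--Wilf limits are 9 and 8 \cite[Chapter 4]{B}. Thus $\lambda_q(2341)-\lambda_q(2431)$ is negative near $q=0$ and positive near $q=1$. For $\tau=2341\oplus2431$, it follows that $m=2$ on a nonempty discrete set of values of $q$, and $m=1$ elsewhere.
\medskip

Theorem \ref{main} extends to sets of patterns. A \emph{selection} from $T$ is a set obtained by choosing one block from each pattern in $T$.

\begin{theorem}\label{sets}
Let $T$ be a nonempty set of patterns, none of which is increasing.

\noindent i. One has $\lambda(T)=\max_U\lambda(U)\in[1-q,1)$, where $U$ runs over the selections from $T$.

\noindent ii. If only finitely many patterns in $T$ are decomposable, then
$$
P_n^q(S_n(T))=\big(p(n)+O(\theta^n)\big)\lambda(T)^n,
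$$
for some polynomial $p$ with positive leading coefficient.

\noindent iii. The finiteness assumption in (ii) cannot be dropped: there is a set $T$, containing no increasing pattern, for which $P_n^q(S_n(T))/\lambda(T)^n$ grows faster than every power of $n$.
\end{theorem}

The main step in the proofs of Theorems \ref{main} and \ref{sets} is to show that an avoiding permutation is exponentially unlikely to consist of a single block.

\begin{proposition}\label{gap}
Let $T$ contain no increasing pattern and only finitely many decomposable patterns. Then
$$
\limsup_{n\to\infty}\Big(P_n^q\big(\{\sigma\in S_n(T):\sigma\text{ is indecomposable}\}\big)\Big)^{\frac1n}<\lambda(T).
$$
\end{proposition}

\rem{} The blocks of an unconditioned Mallows permutation have a well-known renewal structure \cite{BB,PT}. Proposition \ref{gap} allows us to use renewal arguments after conditioning on avoidance. It plays the same role as the mass gap for irreducible bridges in the theory of self-avoiding walks \cite[Chapter 4]{MS}.
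\medskip

Propositions \ref{apriori} and \ref{gap} are proved in Sections \ref{secapriori} and \ref{secgap}, and Theorems \ref{main} and \ref{sets} in Section \ref{secmain}. The last four sections contain, in turn, the proofs of Theorem \ref{incr}, Theorem \ref{three}, Proposition \ref{order} and Theorem \ref{inq}.

\section{Proof of Proposition \ref{apriori}}\label{secapriori}
Call $q^{\inv(\sigma)}$ the \emph{weight} of $\sigma$, and let the weight of a set be the sum of the weights of its members. Let $a_n=a_n(T)$ be the weight of $S_n(T)$, with $a_0=1$. Then
\begin{equation}\label{Pa}
P_n^q(S_n(T))=\frac{(1-q)^n}{w_n}\,a_n(T).
\end{equation}
We will use MacMahon's formula \cite[Proposition 1.7.1]{S}: if $n=n_1+\cdots+n_s$, and $u$ runs over the words having $n_j$ letters equal to $j$ for each $j\in[s]$, then
\begin{equation}\label{macmahon}
\sum_uq^{\inv(u)}=\frac{w_n}{w_{n_1}\cdots w_{n_s}}\le w^{-(s-1)}.
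\end{equation}

Divide $[n]$ into consecutive intervals $V_1,\dots,V_s$ of lengths $n_1,\dots,n_s$. Given $\sigma\in S_n$, let $\pi^j\in S_{n_j}$ be the pattern formed by the entries in positions $V_j$. Let $u$ be the word whose $v$th letter is $j$ when $\sigma^{-1}(v)\in V_j$. These data determine $\sigma$. The inversions of $u$ correspond to those inversions of $\sigma$ whose two positions lie in different intervals, so
\begin{equation}\label{split}
\inv(\sigma)=\inv(u)+\sum_{j=1}^s\inv(\pi^j).
\end{equation}
If $\sigma$ avoids $T$, then so does each $\pi^j$. Taking $s=2$, we find from \eqref{Pa}--\eqref{split} that $P_n^q(S_n(T))$ is submultiplicative in $n$. By Fekete's lemma, its $n$th root converges to the infimum of these roots. This proves the first assertion. Put
$$
L(T)=\frac{\lambda(T)}{1-q}=\lim_{n\to\infty}a_n(T)^{\frac1n}.
$$

Now suppose that the patterns in $T$ are indecomposable. An occurrence of an indecomposable pattern in $\alpha\oplus\beta$ lies entirely in $\alpha$ or entirely in $\beta$. So direct sums of avoiders are avoiders, and $a_{j+k}\ge a_ja_k$. Hence $L(T)=\sup_na_n^{1/n}$, and
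\begin{equation}\label{abounds}
w_nL(T)^n\le a_n(T)\le L(T)^n.
\end{equation}
By \eqref{Pa}, this is \eqref{sandwich}.\hfill$\square$
\medskip

We record a consequence for later use. For any $T$, let $b_n(T)$ be the weight of the indecomposable members of $S_n(T)$, and put
$$
A_T(t)=\sum_{n\ge0}a_n(T)t^n,\qquad I_T(t)=\sum_{n\ge1}b_n(T)t^n.
$$
If $T$ contains no increasing pattern, then the identity permutation avoids $T$, so $L(T)\ge1$. If $U$ consists of indecomposable patterns, then decomposition into blocks gives
\begin{equation}\label{renewal}
A_U(t)=\frac1{1-I_U(t)}.
\end{equation}
Suppose also that $1\notin U$, and write $L=L(U)$. By \eqref{abounds} and \eqref{renewal}, we have $0<1-I_U(t)\le(1-Lt)/w$ for $0\le t<1/L$. Let $t\uparrow1/L$, first in this inequality and then in the same inequality divided by $1-Lt$. Monotone convergence gives
\begin{equation}\label{mean}
I_U(1/L)=1,\qquad\sum_{k\ge1}k\,b_k(U)L^{-k}\le\frac1w.
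\end{equation}

\section{Proof of Proposition \ref{gap}}\label{secgap}
Write $L=L(T)\ge1$. By \eqref{Pa}, we must show that
\begin{equation}\label{gapb}
\limsup_{n\to\infty}b_n(T)^{\frac1n}<L.
\end{equation}
There are only finitely many selections $U$ from $T$. Each satisfies $S_n(U)\subset S_n(T)$, and so $L(U)\le L$.

Let $h\ge1$ and $\ell=3h$. A permutation $\pi$ has a \emph{cut} at $j$ if it maps $[j]$ onto itself. Call $\pi\in S_\ell$ \emph{linked} if it has no cut at any $j$ with $h\le j\le2h$. Let $g_\ell$ be the weight of the set of linked permutations in $S_\ell$ that avoid at least one selection. We claim that
\begin{equation}\label{linked}
g_\ell=o(L^\ell),\quad\text{as }h\to\infty.
\end{equation}
Fix a selection $U$. We may assume that $1\notin U$, since otherwise $S_\ell(U)$ is empty. In a linked permutation, the block containing position $h$ has some length $k>h$, and there are at most $k$ choices for its first position. Apply \eqref{abounds} to the parts before and after this block. It follows that the linked members of $S_\ell(U)$ have weight at most
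$$
L(U)^\ell\sum_{k>h}k\,b_k(U)L(U)^{-k}.
$$
The sum tends to zero by \eqref{mean}, which proves \eqref{linked}.

Now let $\sigma\in S_n(T)$ be indecomposable, and write $n=N\ell+n'$ with $0\le n'<\ell$. Divide $[n]$ into consecutive \emph{windows} $V_1,\dots,V_N$ of length $\ell$, followed by an interval $V_{N+1}$ of length $n'$. Let $\pi^j$ and $u$ be as in \eqref{split}. An inversion of $\sigma$ is \emph{external} if its two positions lie in different intervals. A window is \emph{heavy} if at least $h$ external inversions have a position in it, and \emph{light} otherwise. We make three observations.

\medskip
\noindent(a) \emph{If $V$ is light, $i$ is to the left of $V$ and $i'$ is to the right of $V$, then $\sigma_i<\sigma_{i'}$.}

Otherwise every position in $V$ would form an inversion with $i$ or with $i'$, giving $3h$ external inversions.

\medskip
\noindent(b) \emph{The pattern of a light window is linked.}

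If not, the window $V$ splits into a left part $V'$ and a right part $V''$, each of length at least $h$, such that all the values in $V'$ are smaller than all the values in $V''$. Since $\sigma$ is indecomposable, there are positions $i\le\max V'<i'$ with $\sigma_i>\sigma_{i'}$. They cannot both lie in $V$, and by (a) they cannot both lie outside $V$. If $i\notin V$ and $i'\in V''$, then $i$ forms an inversion with every position in $V'$. If $i\in V'$ and $i'\notin V$, then $i'$ forms an inversion with every position in $V''$. In either case $V$ is heavy.

\medskip
Call a light window \emph{exceptional} if its pattern avoids no selection. Let $r(\tau)$ be the number of blocks of $\tau$, and let $R=\sum_{\tau\in T}(2r(\tau)-2)$. This is finite by hypothesis.

\medskip
\noindent(c) \emph{There are at most $R$ exceptional windows.}

An exceptional window contains all the blocks of some $\tau\in T$, for otherwise we could select from each $\tau$ a block that it avoids. Suppose that $2r(\tau)-1$ light windows each contain all the blocks of the same $\tau$. Keep the first, third, fifth, and so on. Any two of these $r(\tau)$ windows are separated by a light window. So by (a), all the values in the earlier one are smaller than all the values in the later one. Taking an occurrence of the $i$th block of $\tau$ in the $i$th of these windows, we obtain an occurrence of $\tau$ in $\sigma$. This contradiction proves (c).
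\medskip

Let $H$ be the number of heavy windows. An external inversion meets at most two windows, so $\inv(u)\ge hH/2$. By \eqref{split},
$$
q^{\inv(\sigma)}\le q^{\inv(u)/2}\,q^{hH/4}\prod_{j=1}^{N+1}q^{\inv(\pi^j)}.
$$
We sum this over the choice of which windows are heavy and which are exceptional, over the patterns $\pi^j$, and over all words $u$. A heavy window contributes at most $q^{h/4}a_\ell$, and an exceptional window at most $a_\ell$. By (b), any other window contributes at most $g_\ell$. By \eqref{macmahon}, with $\sqrt q$ in place of $q$, the words contribute at most $w(\sqrt q)^{-N}$. Using (c), we obtain for $N\ge R$,
\begin{equation}\label{bn}
b_n(T)\le a_{n'}\,w(\sqrt q)^{-N}\sum_{e=0}^R\binom Ne a_\ell^{\,e}\big(q^{h/4}a_\ell+g_\ell\big)^{N-e}.
\end{equation}
Since $a_\ell^{1/\ell}\to L$ and $h=\ell/3$, we have $q^{h/4}a_\ell=o(L^\ell)$. In view of \eqref{linked}, we can fix $h$ so that
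$$
q^{h/4}a_\ell+g_\ell\le\tfrac12\,w(\sqrt q)\,L^\ell.
$$
Then \eqref{bn} gives $b_n(T)=O(n^R2^{-n/\ell}L^n)$, and \eqref{gapb} follows.\hfill$\square$

\section{Proofs of Theorems \ref{main} and \ref{sets}}\label{secmain}
The bound $\lambda(T)\ge1-q$ holds because $L(T)\ge1$. The bound $\lambda(T)<1$ follows from $\lambda(T)^n\le P_n^q(S_n(T))$, with $n$ the length of a pattern in $T$.

\medskip
\noindent\emph{Proof of Theorem \ref{sets}(ii).}
Put $L=L(T)$ and $\rho=1/L$. For $\tau\in T$ and $0\le i\le j\le r(\tau)$, write $\tau^{(i,j]}=\tau^{i+1}\oplus\cdots\oplus\tau^j$, which is empty if $i=j$. For a permutation $\sigma$, let $s_\tau(\sigma)$ be the largest $j$ such that $\sigma$ contains $\tau^{(0,j]}$. Thus $\sigma$ avoids $T$ if and only if $s_\tau(\sigma)<r(\tau)$ for all $\tau\in T$. We have
\begin{equation}\label{update}
s_\tau(\sigma\oplus\beta)=\max\{j\ge i:\beta\text{ contains }\tau^{(i,j]}\},\quad\text{where }i=s_\tau(\sigma).
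\end{equation}
Indeed, the left side is clearly at least the right side. Conversely, an occurrence of $\tau^{(0,j]}$ in $\sigma\oplus\beta$, with $j\ge i$, consists of an occurrence of $\tau^{(0,i']}$ in $\sigma$ and one of $\tau^{(i',j]}$ in $\beta$, for some $i'\le i$. Hence $\beta$ contains $\tau^{(i,j]}$.

A \emph{state} is a family $s=(s_\tau)_{\tau\in T}$ of integers with $0\le s_\tau<r(\tau)$. There are finitely many states, and we order them coordinatewise. To a state $s$ we attach the selection $U_s=\{\tau^{s_\tau+1}:\tau\in T\}$. For states $s\le s'$, let
$$
M_{s,s'}(t)=\sum_\beta q^{\inv(\beta)}t^{|\beta|},
$$
where $|\beta|$ is the length of $\beta$. The sum is over those indecomposable $\beta$ for which the rule \eqref{update} takes $i=s_\tau$ to $s'_\tau$ for every $\tau$. Such a $\beta$ avoids $\tau^{(s_\tau,r(\tau)]}$, and hence $\tau$, for every $\tau\in T$. By \eqref{gapb}, \emph{every $M_{s,s'}$ has radius of convergence larger than $\rho$.} Note also that $M_{s,s}=I_{U_s}$.

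Read the blocks of an avoiding permutation from left to right, and record the states that are visited. By \eqref{renewal} and \eqref{update},
\begin{equation}\label{chains}
A_T(t)=\sum_{0=s^0<s^1<\cdots<s^k}A_{U_{s^0}}(t)\prod_{j=1}^kM_{s^{j-1},s^j}(t)\,A_{U_{s^j}}(t).
\end{equation}
This is a finite sum over chains of states, with $k\ge0$.

Call $s$ \emph{critical} if $L(U_s)=L$. If $s$ is not critical, then $A_{U_s}$ has radius of convergence larger than $\rho$, and $A_{U_s}(\rho)>0$. If $s$ is critical, then $1\notin U_s$, and $I_{U_s}(\rho)=1$ by \eqref{mean}. The series $I_{U_s}$ converges beyond $\rho$, has nonnegative coefficients, and has linear term $t$. Therefore $I_{U_s}'(\rho)>0$, and $\operatorname{Re}I_{U_s}(t)<1$ whenever $|t|\le\rho$ and $t\ne\rho$. It follows that
$$
A_{U_s}(t)-\frac{c_s}{1-t/\rho},\qquad\text{where }c_s=\frac1{\rho I_{U_s}'(\rho)}>0,
$$
extends analytically to a disk of radius larger than $\rho$.

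Consider a chain in \eqref{chains} for which none of the $M_{s^{j-1},s^j}$ vanishes identically, and suppose that it has $c$ critical states. Its term, multiplied by $(1-t/\rho)^c$, is analytic on a disk of radius larger than $\rho$ and is positive at $\rho$. Let $m$ be the largest value of $c$ among these chains. Since $A_T$ has radius of convergence exactly $\rho$, we have $m\ge1$. In particular a critical state exists, which proves part (i) under the hypothesis of part (ii).

By positivity there is no cancellation among the leading terms. So $A_T$ has a pole of order exactly $m$ at $\rho$, and no other singularity in some disk of radius larger than $\rho$. Subtracting the principal part and applying Cauchy's estimate, we get
$$
a_n(T)=\big(\tilde p(n)+O(\theta^n)\big)L^n,
$$
where $\tilde p$ has degree $m-1$ and positive leading coefficient. Since $w_n=w(1+O(q^n))$, part (ii) follows from \eqref{Pa}, with $p=\tilde p/w$.

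\medskip
\noindent\emph{Proof of Theorem \ref{main}.}
Take $T=\{\tau\}$ above. The states are $0,\dots,r-1$, and $U_{i-1}=\{\tau^i\}$. For $1\le i<r$, the series $M_{i-1,i}$ is not zero, because it counts $\beta=\tau^i$. So the chain $0<1<\cdots<r-1$ contributes to \eqref{chains}, and $m$ is the total number of critical states. This is the number of indices $i$ with $\lambda(\tau^i)=\lambda(\tau)$.

\medskip
\noindent\emph{Proof of Theorem \ref{sets}(i).}
Every selection $U$ satisfies $\lambda(U)\le\lambda(T)$. Let $T_k$ be the finite set of patterns in $T$ of length at most $k$. Since $\lambda(T_k)\ge\lambda(T)$, the case already proved gives a choice of blocks for $T_k$ whose selection has rate at least $\lambda(T)$. This property is preserved when the choice is restricted to $T_{k-1}$. By K\"onig's lemma, there is a choice of blocks for all of $T$ whose restriction to each $T_k$ gives a selection $U^{(k)}$ with $\lambda(U^{(k)})\ge\lambda(T)$. Let $U=\bigcup_kU^{(k)}$. For fixed $n$ we have $S_n(U)=S_n(U^{(k)})$ for all large $k$. Proposition \ref{apriori} then gives $P_n^q(S_n(U))\ge\lambda(T)^n$, and so $\lambda(U)\ge\lambda(T)$.

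\medskip
\noindent\emph{Proof of Theorem \ref{sets}(iii).}
There is an infinite sequence of permutations of strictly increasing lengths, none of which contains another \cite{SB}. Append a new smallest entry to each of them. The resulting permutations $\alpha^1,\alpha^2,\dots$ are indecomposable, none contains another, and $\inv(\alpha^k)\ge k$. Put $U=\{\alpha^k:k\ge1\}$.

Let $\mathcal C$ be the set of permutations $\sigma$ with the following property: for some $k$, at most $k$ blocks of $\sigma$ equal $\alpha^k$, and all its other blocks avoid $U$. Every proper pattern of $\alpha^k$ avoids $U$, so $\mathcal C$ is closed under taking patterns. It also contains all increasing permutations. Let $T$ be its complement. Then $S_n(T)=\mathcal C\cap S_n$, and
$$
A_T(t)=A_U(t)+\sum_{k=1}^\infty\sum_{j=1}^k\big(q^{\inv(\alpha^k)}t^{|\alpha^k|}\big)^jA_U(t)^{j+1}.
$$
If $0\le t<1/L(U)\le1$, then $A_U(t)<\infty$ and $q^{\inv(\alpha^k)}t^{|\alpha^k|}\le q^k$, so the series converges. Hence $L(T)=L(U)$. On the other hand, the term with $j=k$ and the bound $a_n(U)\ge wL(U)^n$ show that
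$$
\liminf_{n\to\infty}\frac{a_n(T)}{n^kL(U)^n}>0,\quad\text{for every }k.
$$
By \eqref{Pa}, this proves part (iii).\hfill$\square$

\section{Proof of Theorem \ref{incr}}\label{secincr}
Let $\tau=12\cdots(k+1)$ and $\sigma\in S_n(\tau)$. We use the classical labeling of each entry by the length of the longest increasing subsequence that ends at it; see \cite[Chapter 4]{B}. The labels lie in $[k]$, and the entries with a given label are decreasing. Let $m_i$ be the number of entries with label $i$, and put $\mathbf m=(m_1,\dots,m_k)$. Let $u$ and $v$ be the words obtained by reading the labels in order of position and in order of value. The pair $(u,v)$ determines $\sigma$.

Suppose that an entry $y$ has a larger label than an entry $x$. Then $y$ cannot be both to the left of $x$ and below it. If $y$ is to the left of $x$ and above it, the pair is an inversion of $\sigma$ and of $u$, but not of $v$. If $y$ is to the right of $x$ and below it, the pair is an inversion of $\sigma$ and of $v$, but not of $u$. In the remaining case it is an inversion of none of the three. Thus
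$$
\inv(\sigma)=\sum_{i=1}^k\binom{m_i}2+\inv(u)+\inv(v).
$$
Put $Q(\mathbf m)=\sum_i(m_i-\frac nk)^2$, so that $\sum_i\binom{m_i}2=\frac{n(n-k)}{2k}+\frac12Q(\mathbf m)$. Then
\begin{equation}\label{incrsum}
a_n(\tau)=q^{\frac{n(n-k)}{2k}}\sum_{\mathbf m}q^{Q(\mathbf m)/2}\,Y(\mathbf m),
\end{equation}
where $Y(\mathbf m)$ is the sum of $q^{\inv(u)+\inv(v)}$ over the pairs of words with content $\mathbf m$ that arise from $S_n(\tau)$. By \eqref{macmahon},
\begin{equation}\label{Yupper}
Y(\mathbf m)\le\Big(\frac{w_n}{w_{m_1}\cdots w_{m_k}}\Big)^2\le w^{-2(k-1)}.
\end{equation}

Let $h=\min_im_i$. We claim that every pair $(u,v)$ with content $\mathbf m$ and $\inv(u)+\inv(v)<h$ does arise. Construct $\sigma$ by placing, in the positions where $u$ has the letter $i$, the values at which $v$ has the letter $i$, in decreasing order. Say that these entries have color $i$. Being a union of $k$ decreasing sequences, $\sigma$ avoids $\tau$. We must check that the colors are the labels.

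Let $y$ have color $j$, and let $i<j$. If each entry of color $i$ were either to the right of $y$ or above it, we would have $\inv(u)+\inv(v)\ge m_i\ge h$. So some entry of color $i$ is to the left of $y$ and below it. Since the entries of color $i$ are decreasing, none of them is then both to the right of $y$ and above it. The first fact shows that $y$ ends an increasing subsequence of length $j$. The second shows that colors increase strictly along every increasing subsequence. Hence the label of $y$ is $j$, and the claim is proved.

By the claim, the pairs that do not arise contribute at most
$$
q^{h/2}\sum_{u,v}q^{(\inv(u)+\inv(v))/2}\le q^{h/2}\,w(\sqrt q)^{-2(k-1)}
$$
to the middle expression in \eqref{Yupper}. Since $w_j=w(1+O(q^j))$, we conclude that
$$
Y(\mathbf m)=w^{-2(k-1)}+O(q^{n/(4k)}),
$$
uniformly over $\mathbf m$ with $\min_im_i\ge n/(2k)$. Every other $\mathbf m\in\mathbb Z^k$ with sum $n$ has $Q(\mathbf m)\ge n^2/(4k^2)$. The sum of $q^{Q(\mathbf m)/2}$ over these vectors is therefore $O(q^{n^2/(16k^2)})$, because $\sum_{\mathbf m}q^{Q(\mathbf m)/4}$ is finite and periodic in $n$. Using \eqref{Yupper} for these vectors, we find that the sum in \eqref{incrsum} equals $w^{-2(k-1)}\Theta_k(n)(1+O(\theta^n))$. The theorem now follows from \eqref{Pa}.\hfill$\square$

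\section{Proof of Theorem \ref{three}}\label{secthree}
The formula for 123 is the case $k=2$ of Theorem \ref{incr}. Taking inverses exchanges 312 and 231, and taking reverse-complements exchanges 132 and 213. Both operations preserve the number of inversions. So it is enough to treat 132, 312 and 321. For each of these, Theorem \ref{main} applies with $m=1$ and gives
\begin{equation}\label{simplepole}
a_n=c\rho^{-n}\big(1+O(\theta^n)\big),
\end{equation}
for some $c,\rho>0$. By \eqref{Pa}, it remains to identify $c$ and $\rho$.

A permutation avoids 132 if and only if the numbers $|\{j>i:\sigma_j<\sigma_i\}|$ are weakly decreasing in $i$; see \cite[Section 3]{CJS}. Thus $a_n(132)$ is the generating function, by size, of the partitions whose $i$th part is at most $n-i$. It increases to $1/w$. So $\rho=1$ and $c=1/w$.

For 312, the recursion in \cite[Proposition 4(i)]{P} reads $a_n=\sum_{k=1}^nq^{k-1}a_{k-1}a_{n-k}$. Hence $A=A_{312}$ is the unique power series satisfying
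$$
A(t)=1+tA(t)A(qt).
$$
Comparing coefficients shows that $E(t)=E(qt)-tE(q^2t)$. It follows that $E(qt)/E(t)$ satisfies the same equation as $A$. Therefore
\begin{equation}\label{EA}
E(t)A_{312}(t)=E(qt).
\end{equation}

For 321, Cheng, Elizalde, Kasraoui and Sagan \cite[Theorem 1.1]{CEKS} proved that $a_n=a_{n-1}+\sum_{k=0}^{n-2}q^{k+1}a_ka_{n-k-1}$ for $n\ge1$. Hence $A=A_{321}$ is the unique power series satisfying
\begin{equation}\label{321eq}
A(t)-1=tA(t)+qtA(qt)\big(A(t)-1\big).
\end{equation}
Consider the symmetric entire function
$$
\Phi(x,y)=\sum_{j,k\ge0}\frac{q^{\binom{j+k}2}}{w_jw_k}(-x)^j(-y)^k.
$$
Comparing coefficients gives $\Phi(x,y)-\Phi(qx,y)=-x\Phi(qx,qy)$. By symmetry, we also have $\Phi(x,y)-\Phi(x,qy)=-y\Phi(qx,qy)$. Now $F(t)=\Phi(t,qt)$; put $G(t)=\Phi(qt,qt)$. The first identity at $(t,qt)$ and the second at $(qt,qt)$ give
$$
G(t)-F(t)=tF(qt),\qquad G(t)+qtG(qt)=F(qt).
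$$
If we substitute $G/F$ for $A$ in \eqref{321eq}, these relations show that both sides equal $tF(qt)/F(t)$. Therefore
\begin{equation}\label{FA}
F(t)\big(A_{321}(t)-1\big)=tF(qt).
\end{equation}

The identities \eqref{EA} and \eqref{FA} hold for $|t|<\rho$, where $\rho$ is the number in \eqref{simplepole} for the respective pattern. If $E$ had a zero in $(0,\rho)$, and $t_0$ were the smallest one, then \eqref{EA} would give $E(qt_0)=0$, a contradiction. So $E>0$ on $[0,\rho)$. By \eqref{simplepole}, $(1-t/\rho)A_{312}(t)\to c$ as $t\uparrow\rho$. Thus \eqref{EA} yields $E(\rho)=0$ and
$$
-c\rho E'(\rho)=E(q\rho)>0.
$$
Hence $\rho=\rho_E$, this zero is simple, and $c=E(q\rho)/(\rho|E'(\rho)|)$. For 321, the same argument applied to \eqref{FA} gives $\rho=\rho_F$ and $-c\rho F'(\rho)=\rho F(q\rho)>0$.\hfill$\square$
\medskip

To obtain \eqref{1324}, write out \eqref{chains} for $132=1\oplus21$ and for $1324=1\oplus21\oplus1$:
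$$
A_{132}(t)=1+\frac{I_{132}(t)}{1-t},\qquad
A_{1324}(t)=1+M_{0,2}(t)+\frac{I_{132}(t)\big(1+I_{213}(t)-t\big)}{1-t}.
$$
The first formula shows that $I_{213}(1)=I_{132}(1)=1/w$. The second then gives $a_n(1324)=w^{-2}+O(\theta^n)$.

\section{Proof of Proposition \ref{order}}\label{secorder}
Group the permutations in $S_n$ according to the positions and values of their left-to-right maxima. The members of a group are constructed from left to right. At a position $i$ that is not reserved for a maximum, let $M$ be the most recent maximum; we may place there any of the $M-i+1$ unused values below $M$. If we place the $(c+1)$th smallest of them, then position $i$ forms exactly $c$ inversions with later positions. A maximum $M$ in position $i$ forms $M-i$ such inversions, whatever choices are made.

The resulting permutation avoids 321 if and only if the smallest available value is always chosen. It avoids 312 if and only if the largest is always chosen. So each group has exactly one 321-avoider and exactly one 312-avoider, and the first has no more inversions than the second. For $n\ge3$, it has strictly fewer in the group with $\sigma_1=n$. As $q<1$, this gives $a_n(312)<a_n(321)$.

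Taking complements sends 321-avoiders to 123-avoiders and 312-avoiders to 132-avoiders, and it replaces $\inv(\sigma)$ by $\binom n2-\inv(\sigma)$. Hence $a_n(123)<a_n(132)$.\hfill$\square$

\section{Proof of Theorem \ref{inq}}\label{secinq}
We now display the dependence on $q$, writing $I_\tau(t,q)$, $a_n(\tau;q)$ and $L_q(\tau)$. We also put $\rho(q)=1/L_q(\tau)\in[1-q,1]$.

\medskip
\noindent\emph{Proof of part (i).}
The series $I_\tau(t,q)$ is a power series in two variables with nonnegative coefficients. By H\"older's inequality, the set of points $(\log t,\log q)$ at which it converges is convex. Fix $q_0\in(0,1)$. By \eqref{gapb}, the series converges at $(t_1,q_0)$ for some $t_1>\rho(q_0)$. It also converges at $(t_2,q_2)$ whenever $q_0<q_2<1$ and $0<t_2<1-q_2$. By convexity, it converges at some point with $t>\rho(q_0)$ and $q>q_0$. So it is analytic near $(\rho(q_0),q_0)$. By \eqref{mean}, $\rho(q)$ is the unique positive solution of $I_\tau(t,q)=1$. Since $\partial_tI_\tau>0$, the analytic implicit function theorem applies.

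\medskip
\noindent\emph{Proof of part (ii).}
By Theorem \ref{main}, we may assume that $\tau$ is indecomposable, so that $d=\inv(\tau)$. The inversion graph of an indecomposable permutation $\beta$ is connected. Hence $\inv(\beta)\ge|\beta|-1$, and $\inv(\beta)\ge d+1$ if $\beta$ properly contains $\tau$.

Let $I_\emptyset$ be the series for the empty set of patterns. It converges at $(t,q)=(\frac14,\frac12)$, and therefore, since $\inv(\beta)\ge|\beta|-1$, also at $(2,\frac1{16})$. Thus, uniformly for $t\in[0,1]$ as $q\to0$,
$$
\partial_tI_\emptyset(t,q)=1+O(q),\qquad I_\emptyset(t,q)-I_\tau(t,q)=q^dt^{|\tau|}+O(q^{d+1}).
$$
By \eqref{mean}, $I_\emptyset(1-q,q)=1=I_\tau(\rho(q),q)$. Consequently
$$
I_\emptyset(\rho(q),q)-I_\emptyset(1-q,q)=q^d+O(q^{d+1}).
$$
The mean value theorem gives $\rho(q)-(1-q)=q^d+O(q^{d+1})$. Part (ii) follows, since $\lambda_q(\tau)=(1-q)/\rho(q)$.

\medskip
\noindent\emph{Proof of part (iii).}
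For an indecomposable $\beta$, supermultiplicativity gives
$$
L_q(\beta)=\sup_na_n(\beta;q)^{\frac1n},\qquad\SW(\beta)=\sup_na_n(\beta;1)^{\frac1n}.
$$
Each $a_n(\beta;q)$ is continuous and nondecreasing in $q$. Interchanging the suprema over $n$ and $q$ shows that $L_q(\beta)$ increases to $\SW(\beta)$. Now apply Theorem \ref{main}.

\medskip
\noindent\emph{Proof of part (iv).}
Write $q=q_n$, $L=L_{q_n}(\tau)\ge1$ and $a_n=a_n(\tau;q_n)$. The ratio in question equals $a_n^{1/n}/(Lw_n^{1/n})$, and it is at least 1 by Proposition \ref{apriori}.

Suppose first that $n(1-q_n)\to\infty$. Since
$$
\log\frac1w=\sum_{j\ge1}\frac{q^j}{j(1-q^j)}\le\frac{\pi^2}{6(1-q)},
$$
we have $w_n^{1/n}\to1$. So it suffices to show that $a_n\le e^{o(n)}L^n$. By \cite{MT}, there is a $C\ge1$ such that $|S_j(\tau)|\le C^j$ for all $j$. Fix an integer $N\ge2$, and put $\epsilon=1/(2N^2)$. The members of $S_n(\tau)$ with more than $\epsilon^2n^2$ inversions have weight at most $C^ne^{-\epsilon^2n^2(1-q)}$, which tends to zero.

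Let $\sigma\in S_n(\tau)$ have at most $\epsilon^2n^2$ inversions. Divide $[n]$ into $N$ intervals of length at most $\lceil n/N\rceil$, and call a position $i$ \emph{stray} if $i$ and $\sigma_i$ lie in different intervals. Position $i$ belongs to at least $|\sigma_i-i|$ inversions, so at most $2\epsilon n$ positions have $|\sigma_i-i|>\epsilon n$. Every other stray position is among the $\lfloor\epsilon n\rfloor$ positions on either side of one of the $N-1$ division points. So there are at most $2N\epsilon n=n/N$ stray positions.

The remaining entries form a direct sum $\pi^1\oplus\cdots\oplus\pi^N$, with one summand for each interval, and $\inv(\sigma)\ge\sum_j\inv(\pi^j)$. Since $\sigma$ avoids $\tau$, at most $r-1$ of the summands contain all the blocks of $\tau$. Each of the others avoids some $\tau^i$, and $a_j(\tau^i;q)\le L^j$ by \eqref{abounds}. Finally, $\sigma$ is determined by the set of stray positions, the set of values in those positions, the pattern formed by those values, and the $\pi^j$. So the permutations under consideration have weight at most
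$$
\Big(\sum_{j\le n/N}\binom nj^2C^j\Big)(r+1)^N\,C^{(r-1)\lceil n/N\rceil}\,L^n.
$$
Taking $n$th roots, and letting $n\to\infty$ and then $N\to\infty$, we obtain $a_n\le e^{o(n)}L^n$.

Conversely, suppose that $n(1-q_n)\le K$ along a subsequence. Then $q_n\to1$ along it. For every block $\tau^i\ne1$ and every $\ell$, supermultiplicativity gives $a_n\ge a_\ell(\tau^i;q_n)^{\lfloor n/\ell\rfloor}$. Hence, along the subsequence, $\liminf a_n^{1/n}\ge\max_i\SW(\tau^i)$, and this maximum is at least $L$ by part (iii). Moreover $w_n^{1/n}\le1-q_n^n\le1-e^{-K}+o(1)$. So the lower limit of the ratio along the subsequence is at least $1/(1-e^{-K})>1$.\hfill$\square$

\end{document}
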